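\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Kb}{\overline{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}

\begin{document}

\title[Torsors and Galois extensions]
{Torsors that become isomorphic over Galois extensions of degree
prime to the torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Serre asked whether two torsors under a simple algebraic group $G$ are
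isomorphic as soon as they become isomorphic over an extension whose
degree is prime to the torsion primes of $G$. For Galois extensions of
an arbitrary field we show that they are, with the possible exception
of anisotropic torsors of type $E_8$. We also prove that such an
extension never changes the Tits index of $G$; here no type is excluded.

As a consequence, a torsor under a connected reductive group with no
anisotropic factor of type $E_8$ is trivial if it has a zero-cycle of
degree $1$ and a point over a Galois extension of degree prime to $30$.
If the group is of classical type, then torsors that agree over two
Galois extensions of coprime degrees are isomorphic.

The proofs treat all types at once. They use the norm map on twisted
conjugacy classes, $R$-equivalence, and Hall's solution of the Burnside
problem for exponent $6$.
\end{abstract}

\maketitle

\section{Introduction}
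\label{S:intro}
Let $G$ be an algebraic group over a field $K$, so that $H^1(K,G)$ is the
set of isomorphism classes of $G$-torsors. Goldstein, Guralnick, Howe,
and Zieve~\cite{GGHZ} produced distinct classes that agree over two
extensions of coprime degrees. Their group $G$ is the automorphism group
of a curve, and their extensions can be taken to be cyclic, of any two
coprime degrees greater than $1$. They close by recalling Serre's problem
of deciding whether this can happen when $G$ is connected. For simple
groups Serre asked for more~\cite[\S2.4]{Serre}, and in the case of a
single extension his question reads as follows.

\begin{question}
\label{Q:Serre}
Suppose $G$ is absolutely almost simple, and suppose $L/K$ is a finite
extension whose degree is prime to the torsion primes of $G$. Is the map
$H^1(K,G)\to H^1(L,G)$ injective\/\textup{?}
\end{question}

The known answers over general fields rest on algebras with involution
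or on cohomological invariants. They say little about the groups of type
$F_4$, $E_6$, $E_7$, $E_8$, or trialitarian $D_4$ that are not
quasi-split (see \S\ref{S:related}). We will answer the question for
Galois extensions, apart from one case in type $E_8$.

Define an integer $b(G)$ by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|}
\hline
Type of $G$ & $b(G)$\\
\hline\hline
$A_n$ & $2(n+1)$\\ \hline
$B_n$, $C_n$, nontrialitarian $D_n$ & $2$\\ \hline
trialitarian $D_4$, $G_2$, $F_4$, $E_6$, $E_7$ & $6$\\ \hline
$E_8$ & $30$\\ \hline
\end{tabular}
\end{center}
Every prime divisor of $b(G)$ is a torsion prime in the sense
of~\cite[\S2.2]{Serre}, except for $3$ in type $G_2$. For $G_2$, Springer's
theorem on quadratic forms already gives the next two theorems for all
extensions of odd degree.

\begin{theorem}
\label{T:main}
Let $G$ be an absolutely almost simple group over an arbitrary field $K$,
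and let $L/K$ be a finite Galois extension of degree prime to $b(G)$.
Suppose $x,y\in H^1(K,G)$ have the same image in $H^1(L,G)$. If $G$ has
type $E_8$, suppose also that the twist of $G$ by $x$ is isotropic.
Then $x=y$.
\end{theorem}

The companion statement about isotropy holds with no exception.

\begin{theorem}
\label{T:isotropy}
Let $G$ be an absolutely almost simple group over an arbitrary field $K$,
and let $L/K$ be a finite Galois extension of degree prime to $b(G)$.
Then every parabolic subgroup of $G_L$ is conjugate under $G(L)$ to one
that is defined over $K$. In particular $G$ and $G_L$ have the same Tits
index, and if $G$ is anisotropic then so is $G_L$.
\end{theorem}

We can also identify the image of the restriction map.

\begin{theorem}
\label{T:descent}
Let $G$ and $L/K$ be as in Theorem~\textup{\ref{T:isotropy}}. If $K$ has
characteristic $0$ and $G$ is not of type $E_8$, then
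\[
H^1(K,G)\longrightarrow H^1(L,G)^{\Gal(L/K)}
\]
is a bijection.
\end{theorem}

Now let $G$ be any connected reductive group. Its adjoint group is a
product $\prod_i\Res_{K_i/K}G_i$ with each $G_i$ absolutely simple, and we
call the $G_i$ the \emph{factors} of $G$. Let $c(G)$ be the least common
multiple of $2$ and of the numbers $b(G_i)$ for the factors that are not
of type $A$. Thus $c(G)$ is $2$, $6$, or $30$.

\begin{theorem}
\label{T:reductive}
Let $G$ be a connected reductive group over an arbitrary field $K$, with
no anisotropic factor of type $E_8$. Let $X$ be a $G$-torsor that has a
zero-cycle of degree $1$. If $X$ has a point over a finite Galois
extension of degree prime to $c(G)$, then $X$ has a $K$-point.
\end{theorem}

One of two coprime integers is odd. By twisting, we therefore find that
the examples of~\cite{GGHZ} have no analogue among connected groups of
classical type.

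\begin{corollary}
\label{C:classical}
Let $G$ be a connected reductive group whose factors have type $A_n$,
$B_n$, $C_n$, or nontrialitarian $D_n$. Two elements of $H^1(K,G)$ that
agree over two Galois extensions of coprime degrees are equal.
\end{corollary}

All of these results come from one construction. By the Feit--Thompson
theorem we may assume that $L/K$ is cyclic of prime degree. We attach a
$G$-torsor over $K$ to every sufficiently general element of $G(L)$,
whether or not it is a cocycle, and we prove that this torsor does not
change when the element moves along a rational curve. The problem then
becomes one about the torsion group $G(L)/R$ of $R$-equivalence classes,
where Sylow's theorem can be applied.

The method does not reach extensions that are not towers of Galois
extensions. It also leaves one Galois case open.

\begin{question}
\label{Q:E8}
Is Theorem~\textup{\ref{T:main}} true for anisotropic torsors of type
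$E_8$\textup{?}
\end{question}

As we will see, a negative answer would produce an infinite finitely
generated group of exponent $30$.

Section~\ref{S:tori} collects what we need about tori and
$R$-equivalence. The construction is given in Section~\ref{S:rho}, and
its invariance is proved in Section~\ref{S:invariance}. We deduce
Theorem~\ref{T:isotropy} in Section~\ref{S:isotropy}. After some group
theory in Section~\ref{S:grouptheory}, we prove Theorems~\ref{T:main}
and~\ref{T:descent} in Section~\ref{S:main} and
Theorem~\ref{T:reductive} in Section~\ref{S:reductive}.
Section~\ref{S:charp} passes to positive characteristic, and
Section~\ref{S:related} discusses earlier work and the ideas we have
borrowed from it.

\emph{Conventions.}
In Sections~\ref{S:tori}--\ref{S:reductive} all fields have
characteristic $0$. Reductive groups are connected. We write $G^\ad$ for
the adjoint group of $G$, and $G^\scn$ for the simply connected cover of
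its derived group. We write $\Kb$ for an algebraic closure of $K$ and
$\Int(g)$ for conjugation by $g$.

\section{Tori and $R$-equivalence}
\label{S:tori}
Let $H$ be a connected linear algebraic group over $K$. We let $RH(K)$ be
the set of $h\in H(K)$ for which some $\gamma\in H(K(t))$ is defined at $0$
and $\infty$ and satisfies $\gamma(0)=1$ and $\gamma(\infty)=h$. This is a
normal subgroup, and the quotient is denoted $H(K)/R$. Its formation is
functorial and commutes with products and Weil restrictions. We will use
three standard facts.
\begin{itemize}
\item[(R1)] The subgroup $RH(K)$ is Zariski dense in $H$, because $H$ is
unirational. It is all of $H(K)$ if $H$ is rational.
\item[(R2)] If $H$ is reductive, every class in $H(K)/R$ meets $T(K)$ for
some maximal torus $T$. Indeed, by (R1) every class contains a regular
semisimple element.
\item[(R3)] If $H$ is reductive and $M$ is a Levi factor of a parabolic
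$K$-subgroup, then $M(K)$ surjects onto $H(K)/R$. Indeed, every class
meets the open cell $U^-MU$, and the unipotent groups $U^-$ and $U$ are
rational.
\end{itemize}

For the rest of this section $G$ is absolutely almost simple. A
\emph{torus of type $G$} is a $K$-torus $T$ together with an isomorphism
$\iota$ from $T_{\Kb}$ to a maximal torus of $G_{\Kb}$, such that all Galois
conjugates of $\iota$ are conjugate under $G(\Kb)$. The Galois group then
permutes the roots of $T$, and modulo the Weyl group this is its usual
action on the Dynkin diagram of $G$. So there are canonical isogenies of
$K$-tori $T^\scn\to T\to T^\ad$. Every maximal $K$-torus of $G$ is of type
$G$.

\begin{lemma}
\label{L:factor}
Let $T$ be a torus of type $G$, and let $d$ be the integer in the table
below. Then $d$ times the canonical isogeny $T^\scn\to T^\ad$ factors
through a product of Weil restrictions of one-dimensional tori.
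\end{lemma}

\begin{proof}
Choose a set of weights $\Omega$, and normalize the invariant inner
product, as follows. Here $\omega$ denotes any element of $\Omega$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|c|c|}
\hline
Type & $\Omega$ & $\#\Omega/2$ & $(\omega,\omega)$ & $d$\\
\hline\hline
$A_n$ $(n\ge2)$ & $\pm e_i$ & $n+1$ & $n/(n+1)$ & $1$\\ \hline
$B_n$, $C_n$, nontrialitarian $D_n$ & $\pm e_i$ & $n$ & $1$ & $1$\\ \hline
trialitarian $D_4$ & minuscule weights & $12$ & $1$ & $3$\\ \hline
$G_2$ & short roots & $3$ & $2$ & $3$\\ \hline
$F_4$ & short roots & $12$ & $2$ & $6$\\ \hline
$E_6$ & minuscule weights & $27$ & $4/3$ & $6$\\ \hline
$E_7$ & minuscule weights & $28$ & $3/2$ & $6$\\ \hline
$E_8$ & roots & $120$ & $2$ & $30$\\ \hline
\end{tabular}
\end{center}
The $e_i$ are the usual weights of the vector representation, and we
regard $A_1$ as $C_1$. For nontrialitarian $D_4$ we use an
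$8$-dimensional representation whose highest weight is fixed by the
action on the diagram. By ``minuscule weights'' we mean all weights of
all minuscule representations.

In each case $\Omega$ is stable under $-1$, under the Weyl group, and under
the Galois group, and $(\alpha,\omega)$ is an integer for every root
$\alpha$. Thus $\omega^\flat=(\,\cdot\,,\omega)$ is a cocharacter of $T^\ad$.

Let $P$ be the torus whose cocharacter group has generators $[\omega]$, for
$\omega\in\Omega$, and relations $[-\omega]=-[\omega]$. The Galois group acts
by signed permutations, so $P$ is a product of Weil restrictions of
one-dimensional tori. Define $T^\scn\to P\to T^\ad$ on cocharacters by
\[
\lambda\mapsto\sum_{\omega\in\Omega/\pm1}\langle\omega,\lambda\rangle[\omega]
\qquad\text{and}\qquad [\omega]\mapsto\omega^\flat .
\]
The composite commutes with the Weyl group, so it is a scalar. Its trace
is $(\#\Omega/2)(\omega,\omega)$, which is $d$ times the rank.
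\end{proof}

\begin{lemma}
\label{L:torsion}
Let $T$ be a torus of type $G$.
\begin{itemize}
\item[\textup{(a)}] The groups $H^1(K,T)$ and $T(K)/R$ are killed by a power
of $b(G)$.
\item[\textup{(b)}] Suppose $\Gal(\Kb/K)$ is a pro-$p$ group with
$p\nmid b(G)$. Then $H^1(K,T)=0$, the group $G$ is split, and $H^1(K,G)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be the order of the center of $G^\scn$. Multiplication by $f$ on
rational cocharacters defines maps $T\to T^\scn$ and $T^\ad\to T$. So
multiplication by $df^2$ on $T$ factors through the torus $P$ above. This
torus is rational, and $H^1(K,P)$ is killed by $2$. Every prime dividing
$2df$ divides $b(G)$, which gives (a).

In (b), the group $H^1(K,T)$ is $p$-primary, so it vanishes by (a). The
Galois group acts on the Dynkin diagram through a group of order dividing
$b(G)$, hence trivially. So $G$ is an inner twist of a split group $G_0$.
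By a theorem of Steinberg~\cite[Thm.~11.1]{Steinberg}, every class in the
$H^1$ of a quasi-split semisimple group comes from a maximal $K$-torus.
Therefore $H^1(K,G_0^\ad)$ and $H^1(K,G_0)$ are trivial.
\end{proof}

\section{Torsors from twisted conjugacy classes}
\label{S:rho}
In this section and the next, $G$ is absolutely almost simple and $L/K$ is
cyclic of prime degree $p\nmid b(G)$. In particular $p$ is odd. Fix a
generator $\sigma$ of $\Gamma=\Gal(L/K)$. For $u\in G(L)$ put
\[
N(u)=u\,\sigma(u)\cdots\sigma^{p-1}(u),
\]
so that $N(u)=(u\sigma)^p$ in $G(L)\rtimes\Gamma$. We call $u$ and
$gu\sigma(g)^{-1}$ \emph{$\sigma$-conjugate}. A \emph{cocycle} is an element
$z$ with $N(z)=1$. The $\sigma$-conjugacy classes of cocycles form the set
$H^1(\Gamma,G(L))$, which is the kernel of $H^1(K,G)\to H^1(L,G)$.

We say that $u$ is \emph{regular} if $w=N(u)$ is regular semisimple. In
that case let $T$ be the unique maximal torus of $G_L$ containing $w$. The
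semilinear automorphism $\tau=\Int(u)\circ\sigma$ fixes $w$, so it preserves
$T$, and $\tau^p=\Int(w)$ is trivial on $T$. Thus $\tau$ descends $T$ to a
$K$-torus of type $G$, which we again call $T$, and $w\in T(K)$. For
$s\in T(L)$ we have
\[
N(su)=N_T(s)\,w,\qquad\text{where } N_T(s)=s\,\tau(s)\cdots\tau^{p-1}(s).
\]

\begin{lemma}
\label{L:rho}
If $u$ is regular, there is an $s\in T(L)$ such that $su$ is a cocycle. The
class of $su$ in $H^1(\Gamma,G(L))$ does not depend on the choice of $s$.
\end{lemma}

\begin{proof}
The group $H^1(\Gamma,T(L))$ is killed by $p$ and embeds in $H^1(K,T)$, so
it vanishes by Lemma~\ref{L:torsion}(a). Two choices of $s$ therefore
differ by a factor $r\tau(r)^{-1}$ with $r\in T(L)$, and the two cocycles
are $\sigma$-conjugate by $r$.

For existence we must show that $w$ is trivial in $T(K)/N_T(T(L))$. This
group is killed by $p$. If $w$ becomes a norm over an extension $F/K$ of
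degree $m$ prime to $p$, then taking norms from $F$ to $K$ shows that $w^m$
is a norm over $K$. So we may replace $K$ with the fixed field of a Sylow
$p$-subgroup of $\Gal(\Kb/K)$. By Lemma~\ref{L:torsion}(b), the group $G$ is
now split and $H^1(L,T)=0$.

Since $T^\scn(K)$ is dense in $T^\scn$, it contains an element $x$ whose
centralizer in $G$ is exactly $T$. Viewing $x$ in $G^\scn(L)$, we have
$\sigma(x)=u^{-1}xu$, so the conjugacy class of $x$ is defined over $K$. In a
quasi-split simply connected group, every semisimple class defined over $K$
contains a $K$-point~\cite[Thm.~1.7]{Steinberg}. Let $x'\in G^\scn(K)$ be
such a point. The elements of $G_L$ that conjugate $x$ to $x'$ form a torsor
under $T_L$, so one of them lies in $G(L)$.

After $\sigma$-conjugating $u$ by this element, we may assume $x=x'$. Now both
$\sigma$ and $\tau$ fix $x$, so $u$ centralizes $x$ and lies in $T(L)$. We can
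take $s=u^{-1}$.
\end{proof}

We denote the class in Lemma~\ref{L:rho} by $\rho(u)$. Clearly $\rho$ is
constant on regular $\sigma$-conjugacy classes. It commutes with every
extension of $K$ that is linearly disjoint from $L$.

\begin{lemma}
\label{L:cocycle}
If $z$ is a cocycle, there is a $y\in RG(L)$ such that $yz$ is regular and
$\rho(yz)$ is the class of $z$.
\end{lemma}

\begin{proof}
Let $G_z$ be the twist of $G$ by $z$, so that $G_z(K)$ is the centralizer of
$z\sigma$ in $G(L)$. By (R1) there is a $y\in RG_z(K)\subset RG(L)$ with $y^p$
regular semisimple. Then $N(yz)=y^p$, and $y$ lies in the maximal torus
containing $y^p$. We take $s=y^{-1}$.
\end{proof}

\section{Invariance under $R$-equivalence}
\label{S:invariance}
We keep the notation of Section~\ref{S:rho}. The key result of the paper is
the following.

\begin{theorem}
\label{T:invariance}
If $u_0,u_1\in G(L)$ are regular and have the same image in $G(L)/R$, then
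$\rho(u_0)=\rho(u_1)$.
\end{theorem}

We use two known facts about torsors.
\begin{itemize}
\item[(T1)] Let $H$ be a reductive group scheme over a complete discrete
valuation ring $\Lambda$, with residue field $\kappa$ and fraction field $F$,
of any characteristics. Then $H^1(\Lambda,H)\to H^1(\kappa,H)$ is
bijective~\cite[XXIV.8.1]{SGA3}, and $H^1(\Lambda,H)\to H^1(F,H)$ is injective
by a theorem of Nisnevich (see~\cite{Guo}). In particular,
$H^1(K,G)\to H^1(K((\pi)),G)$ is injective.
\item[(T2)] A $G$-torsor on the affine line over $K$ that becomes trivial
over $\Kb$ is pulled back from $K$. This is the theorem of Raghunathan and
Ramanathan~\cite{RR}.
\end{itemize}

We begin with a local statement. Call $u$ \emph{mild} if the connected
centralizer of the semisimple part of $N(u)$ has semisimple rank at most $1$.
Put $F=K((\pi))$, $F'=L((\pi))$, and $\OO'=L[[\pi]]$.

\begin{lemma}
\label{L:local}
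Suppose $u\in G(\OO')$ is regular as an element of $G(F')$, and suppose its
reduction $\bar u\in G(L)$ is mild. Then $\rho(u)$ is represented by a cocycle
in $G(\OO')$, and so extends to a torsor over $K[[\pi]]$. If $\bar u$ is
regular, then $\rho(u)$ is the image of $\rho(\bar u)$ in $H^1(F,G)$.
\end{lemma}

\begin{proof}
Let $w$, $T$, and $\tau$ be attached to $u$, so that $T$ is an $F$-torus. We
write $\equiv$ for congruence modulo the maximal ideal of the valuation ring of
$\overline F$. Since $w\in G(\OO')$, every character of $T$ takes a unit value
at $w$.

Let $H\subset G_L$ be the connected centralizer of the semisimple part of the
reduction $\bar w$. Then $\bar w\in H(L)$, and $\Ad(\bar w)-1$ is nilpotent on
$\Lie H$ and invertible on $\Lie G/\Lie H$. So the map $G\times H\to G$ sending
$(g,h)$ to $ghg^{-1}$ is smooth at $(1,\bar w)$. By Hensel's lemma, $w$ is an
$\OO'$-point of $\mathcal H=gH_{\OO'}g^{-1}$ for some $g\in G(\OO')$ that reduces
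to $1$. It follows that $T\subset\mathcal H_{F'}$, and that the roots of
$\mathcal H_{F'}$ are exactly the roots $\alpha$ of $G$ with
$\alpha(w)\equiv1$. As $w\in T(F)$, this set of roots is stable under
$\Gal(\overline F/F)$. By hypothesis it is empty or is a pair $\pm\alpha$.

Let $\mathcal S$ be the maximal central torus of $\mathcal H$. Its generic fiber
$S$ is $T$ in the first case and $(\ker\alpha)^\circ$ in the second, so $S$ is an
$F$-subtorus of $T$. We have
\begin{equation}
\label{EQ:split}
S(F')=\mathcal S(\OO')\times\{\lambda(\pi)\},
\end{equation}
where $\lambda$ runs over the cocharacters of $S$ defined over $F'$. Both
factors are stable under $\tau$: the first equals $S(F')\cap G(\OO')$, and for
the second we use $\sigma(\pi)=\pi$.

Define an $F$-endomorphism $e$ of $T$ by $e(x)=\alpha^\vee(\alpha(x))$, or by
$e(x)=1$ if $\mathcal H$ has no roots. Then $q(x)=x^2e(x)^{-1}$ defines an
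$F$-homomorphism $T\to S$, and $w^2=q(w)e(w)$. We will show that $q(w)$ and
$e(w)$ are both norms of elements of $T(F')\cap G(\OO')$.

By Lemma~\ref{L:rho}, the element $w$ is a norm from $T(F')$, so $q(w)$ is a norm
from $S(F')$. All characters take unit values at $q(w)$, so
$q(w)\in\mathcal S(\OO')$. Projecting to the first factor of~\eqref{EQ:split},
we find an $r\in\mathcal S(\OO')$ with $N_T(r)=q(w)$.

Now $e(w)=w^2q(w)^{-1}$ lies in $G(\OO')$, and every character of $T$ is
$\equiv1$ on it. It therefore has a unique $p$-th root $v\in T(\overline F)$ on
which every character is $\equiv1$. By uniqueness $v\in T(F)$, so
$N_T(v)=v^p=e(w)$. In a faithful representation of $G$ over $K$ we have
\[
v^{\pm1}=\sum_{n\ge0}\binom{\pm1/p}{n}\bigl(e(w)-1\bigr)^n .
\]
The matrix $e(w)-1$ is integral with nilpotent reduction, and the coefficients
are rational numbers, so $v\in G(\OO')$.

Put $s=w^{-1}(rv)^{(p-1)/2}$. Then $N_T(s)=w^{-p}w^{p-1}=w^{-1}$, so $su$ is a
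cocycle in $G(\OO')$ that represents $\rho(u)$.

If $\bar u$ is regular, then $H$ is the torus attached to $\bar u$ and $s$ reduces
to an element of $H(L)$. So the reduction of $su$ represents $\rho(\bar u)$, and
the last assertion follows from (T1).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:invariance}}]
Choose $u(t)\in G(L(t))$ with $u(0)=u_0$ and $u(\infty)=u_1$. We regard it also as
a rational map from $\PP^1_K$ to $Y=\Res_{L/K}G_L$. Call a closed point of
$\PP^1_K$ \emph{split} if its residue field contains $L$. The residue field of
any other closed point is linearly disjoint from $L$. Consider the following two
conditions.
\begin{itemize}
\item[(i)] The map $u$ is defined at every closed point that is not split.
\item[(ii)] All values of $u$ are mild.
\end{itemize}

First suppose that both hold. The element $u(t)$ is regular because $u_0$ is, so
we may form $E=\rho(u(t))\in H^1(K(t),G)$. It becomes trivial over $L(t)$, and hence
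over the completion of $K(t)$ at every split point. At every other closed point it
extends to the completed local ring, by Lemma~\ref{L:local} applied over the residue
field. Gluing, we extend $E$ to a torsor on the affine line
$\PP^1_K\setminus\{1\}$.

Over $\Kb$ this torsor is generically trivial. It therefore reduces to a Borel
subgroup, and so it is trivial. By (T2), $E$ comes from a class
$E_0\in H^1(K,G)$. The last assertion of Lemma~\ref{L:local} shows that $E_0$ and
$\rho(u_0)$ agree over $K((t))$, so they are equal by (T1). The same argument at
$\infty$ gives $E_0=\rho(u_1)$.

It remains to arrange (i) and (ii). By (T1), it is enough to prove the theorem after
extending scalars to $K_1=K((\varepsilon))$ and $L_1=L((\varepsilon))$.

For (i), we replace $u(t)$ with $u(at)$ for a suitable $a\in L_1^*$. The poles of
$u(at)$ are the elements $y/a$, where $y\in\Kb_1^*$ runs over the finitely many poles
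of $u(t)$. Suppose $K_1(y/a)$ does not contain $L_1$. Then some
$\theta\in\Gal(\Kb_1/K_1)$ fixes $y/a$ and restricts to $\sigma$, and so
$\sigma(a)/a=\theta(y)/y$. There are finitely many possible values for the right-hand
side and infinitely many for the left. So we can choose $a$ such that all the poles
lie over split points.

For (ii), identify $Y$ with $G^p$ over $\Kb_1$, so that $N$ becomes the multiplication
map. The fibers of the adjoint quotient $G\to T/W$, where $W$ is the Weyl group, all
have codimension equal to the rank~\cite[Thm.~6.11]{Steinberg}. In $T$, the kernels of
two nonproportional roots meet in codimension $2$. Hence the points of $Y$ that are not
mild form a closed subset $B$ of codimension at least $2$.

Let $C\subset Y$ be the image of $u$. The set $BC^{-1}$ is not dense in $Y$, whereas the
kernel of $G(L[[\varepsilon]])\to G(L)$ is Zariski dense in $Y_{K_1}$. Choose $g$ in this
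kernel and outside $BC^{-1}$. Then $gu(t)$ satisfies (i) and (ii), and its values
$gu_0$ and $gu_1$ are regular. So $\rho(gu_0)=\rho(gu_1)$. Finally,
Lemma~\ref{L:local} shows that $\rho(gu_i)$ is the image of $\rho(u_i)$ in
$H^1(K_1,G)$.
\end{proof}

\begin{corollary}
\label{C:inject}
There is a map $\bar\rho\colon G(L)/R\to H^1(\Gamma,G(L))$, constant on
$\sigma$-conjugacy classes, that sends the class of a regular element $u$ to $\rho(u)$
and the class of a cocycle to its cohomology class. In particular,
\[
H^1(\Gamma,G(L))\longrightarrow H^1(\Gamma,G(L)/R)
\]
is injective.
\end{corollary}

\begin{proof}
The regular elements form a nonempty open subset of $\Res_{L/K}G_L$, so by (R1) every
class in $G(L)/R$ contains one. Now apply Theorem~\ref{T:invariance} and
Lemma~\ref{L:cocycle}.
\end{proof}

\section{Proof of Theorem~\ref{T:isotropy} in characteristic $0$}
\label{S:isotropy}
We start with a reduction that will be used again. The Galois extensions in our
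theorems have odd degree, so their groups are solvable~\cite{FT}. Each is therefore a
tower of cyclic extensions of prime degree. Since $b(G_F)$ divides $b(G)$ for every
$F/K$, we may descend one step at a time.

\begin{proof}[Proof of Theorem~\textup{\ref{T:isotropy}}]
We may assume that $L/K$ is as in Section~\ref{S:rho}. Let $P$ be a parabolic subgroup of
$G_L$, and let $M$ be a Levi factor of $P$. The absolute Galois groups of $K$ and $L$ have
the same image in the automorphism group of the Dynkin diagram, because the first image
has order prime to $p$. So $\sigma(P)$ has the same type as $P$. By the conjugacy theorems
of Borel and Tits~\cite{BT}, there is a $u\in G(L)$ such that
$\tau=\Int(u)\circ\sigma$ preserves both $P$ and $M$.

This property persists when $u$ is multiplied on the left by an element of $M(L)$. By
(R3) we may thus assume $u\in RG(L)$. The element $N(u)$ normalizes $P$ and $M$, so it lies
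in $M(L)$. For $m\in M(L)$ we have
\[
N(mu)=m\,\tau(m)\cdots\tau^{p-1}(m)\,N(u).
\]
Over $\Kb$, the first $p$ factors identify $\Res_{L/K}M$ with $M^p$, and $M$ contains
regular semisimple elements of $G$. By (R1) there is an $m\in RM(L)$ for which $mu$ is
regular. So we may assume that $u$ is both regular and in $RG(L)$.

The torus attached to $u$ lies in $M$. Hence $\rho(u)$ is represented by a cocycle $z=su$
with $s\in M(L)$, and $z\sigma(P)z^{-1}=P$. On the other hand,
Corollary~\ref{C:inject} shows that $\rho(u)=\bar\rho(1)$ is trivial. So
$z=g^{-1}\sigma(g)$ for some $g\in G(L)$. Then $gPg^{-1}$ is fixed by $\sigma$, and is
defined over $K$.
\end{proof}

\section{Group theory}
\label{S:grouptheory}
A group is \emph{locally finite} if its finitely generated subgroups are finite. The
property passes to subgroups, quotients, and extensions. It holds for abelian torsion
groups, and by a theorem of Hall~\cite{Hall} it holds for groups of exponent dividing $6$.

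\begin{lemma}
\label{L:locallyfinite}
If $H$ is a reductive group over $K$ with no anisotropic factor of type $E_8$, then $H(K)/R$
is locally finite.
\end{lemma}

\begin{proof}
If a torus $T$ splits over $F$, then multiplication by $[F:K]$ on $T$ factors through the
rational torus $\Res_{F/K}T_F$. By (R2), it follows that $H(K)/R$ is a torsion group.

Suppose first that $H$ is simply connected, absolutely almost simple, and not of type $E_8$.
Consider the map $H(K)/R\to H^\ad(K)/R$. By (R2) and Lemma~\ref{L:factor}, its image has
exponent dividing $6$, and so is locally finite. Its kernel is central. Indeed, suppose
$\gamma\in H^\ad(K(t))$ joins $1$ to the image of $g\in H(K)$. Then for every $h\in H(K)$, the
element $\Int(\gamma)(h)\,h^{-1}$ of $H(K(t))$ joins $1$ to $ghg^{-1}h^{-1}$. So the kernel is
an abelian torsion group, and the lemma holds for $H$.

Next suppose that $H$ is reductive with no factor of type $E_8$. The lemma holds for $H^\scn$,
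which is a product of Weil restrictions of groups of the kind just treated. The commutator map
of $H$ lifts to $H^\scn$. So the image of $H^\scn(K)/R$ in $H(K)/R$ is normal with abelian
torsion quotient, and the lemma holds for $H$.

If $H$ is isotropic of type $E_8$, then (R3) shows that $H(K)/R$ is a quotient of $M(K)/R$ for a
proper Levi subgroup $M$, to which the preceding paragraph applies. The argument of that
paragraph now gives the general case.
\end{proof}

\begin{lemma}
\label{L:sylow}
Let a group $\Gamma=\langle\sigma\rangle$ of prime order $p$ act on a locally finite group $Q$
that has no element of order $p$. Then $H^1(\Gamma,Q)=1$.
\end{lemma}

\begin{proof}
Let $z\in Q$ be a cocycle. The elements $\sigma^i(z)$ generate a finite $\Gamma$-stable subgroup
$A$ of order prime to $p$. Both $\sigma$ and $z\sigma$ generate Sylow $p$-subgroups of
$A\rtimes\Gamma$, and they have the same image in $\Gamma$. So $z\sigma=a\sigma a^{-1}$ for some
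$a\in A$; that is, $z=a\,\sigma(a)^{-1}$.
\end{proof}

\section{Proofs of Theorems~\ref{T:main} and~\ref{T:descent} in characteristic $0$}
\label{S:main}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}}]
Replace $G$ with its twist by $x$. This does not change $b(G)$, and the new group is not
anisotropic of type $E_8$ over any extension of $K$. We must show that a $G$-torsor with an
$L$-point has a $K$-point, and we may assume that $L/K$ is cyclic of prime degree $p$.

The group $Q=G(L)/R$ is locally finite by Lemma~\ref{L:locallyfinite}. It has no element of order
$p$, by (R2) and Lemma~\ref{L:torsion}(a). So $H^1(\Gamma,Q)=1$ by Lemma~\ref{L:sylow}, and
$H^1(\Gamma,G(L))=1$ by Corollary~\ref{C:inject}.
\end{proof}

\begin{remark}
If $G$ is anisotropic of type $E_8$, then $G(L)/R$ has exponent dividing $30$ by
Lemma~\ref{L:factor}, and the only step missing from the proof is local finiteness. This justifies
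the comment after Question~\ref{Q:E8}.
\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{T:descent}}]
Only surjectivity remains. Suppose first that $L/K$ is cyclic of prime degree $p$. Let $X$ be a
$G_L$-torsor whose class is invariant. Then $X$ has a $\sigma$-semilinear automorphism $\varphi$ that
is compatible with the action of $G$, and $w=\varphi^p$ is an $L$-point of the inner form $\Aut X$ of
$G_L$.

After composing $\varphi$ with a general element of $(\Aut X)(L)$, we may assume that $w$ is regular
semisimple. As in Section~\ref{S:rho}, conjugation by $\varphi$ descends the maximal torus containing
$w$ to a $K$-torus $T$, with $w\in T(K)$.

We claim that $w$ is a norm from $T(L)$. As in the proof of Lemma~\ref{L:rho}, we may check this when
$\Gal(\Kb/K)$ is a pro-$p$ group. Then $X$ is trivial by Lemma~\ref{L:torsion}(b), so $\varphi$ has
the form $u\sigma$ with $u$ regular, and the claim is Lemma~\ref{L:rho}. Thus $(s\varphi)^p=1$ for some
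$s\in T(L)$, and $s\varphi$ descends $X$ to $K$.

In general we use induction on $[L:K]$. Let $F\subset L$ be cyclic of prime degree over $K$. An
invariant class over $L$ descends to a unique class over $F$. By uniqueness this class is invariant
under $\Gal(F/K)$, so it descends to $K$.
\end{proof}

\section{Reductive groups}
\label{S:reductive}
To pass from simple groups to reductive ones we need a norm principle. Let $G$ be adjoint and
absolutely simple, let $\mu$ be the center of $G^\scn$, and for each $F/K$ let
$\delta\colon G(F)\to H^1(F,\mu)$ be the connecting homomorphism.

\begin{lemma}
\label{L:norm}
We have $\cor_{L/K}\delta(G(L))\subset\delta(G(K))$ in each of the following cases\/\textup{:}
\begin{itemize}
\item[\textup{(a)}] $L/K$ is a finite Galois extension of degree prime to $b(G)$\textup{;}
\item[\textup{(b)}] $L/K$ is any finite extension and $G$ has type $A$.
\end{itemize}
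\end{lemma}

\begin{proof}
In case (a) we may assume that $L/K$ is cyclic of prime degree. We may also assume that $G$ is not of
type $E_8$, since otherwise $\mu=1$. Let $u\in G(L)$. The image of $G^\scn(L)$ is dense in
$\Res_{L/K}G_L$ and is killed by $\delta$, so we may take $u$ to be regular.

The cocycle $su$ of Lemma~\ref{L:rho} is $\sigma$-conjugate to $1$, by Theorem~\ref{T:main}. Replacing $u$
with a $\sigma$-conjugate does not change $\cor\delta(u)$, so we may assume $su=1$. Then $u\in T(L)$, and
$\tau$ agrees with $\sigma$ on $T$, so that $T$ is a $K$-subtorus of $G$. The connecting map of
$1\to\mu\to T^\scn\to T\to1$ commutes with corestriction, and hence
$\cor\delta(u)=\delta(N_T(u))$.

Case (b) is due to Barquero and Merkurjev. They prove that if $H$ is reductive with no factor of type
$D_n$ $(n\ge4)$, $E_6$, or $E_7$, and if $f$ is a homomorphism from $H$ to a torus, then the norm takes
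$f(H(L))$ into $f(H(K))$~\cite[Thm.~1.1]{BM}. To apply this, embed $\mu$ in a quasi-trivial torus $S$, put
$H=(G^\scn\times S)/\mu$, and let $f$ be the map $H\to S/\mu$. For every $F$, the map $H(F)\to G(F)$ is onto
because $H^1(F,S)=0$. So $\delta(G(F))$ is the image of $f(H(F))$ in $H^1(F,\mu)$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:reductive}} in characteristic $0$]
The hypotheses on $G$ and the existence of a zero-cycle of degree $1$ persist over finite extensions. So
we may assume that $X$ has a point over a cyclic extension $L$ of prime degree $p\nmid c(G)$. It also has a
point over an extension $F$ of some degree $m$ prime to $p$.

The $G^\ad$-torsor induced by $X$ corresponds to a family of $G_i$-torsors $X_i$ over the fields $K_i$. Each
$X_i$ has a zero-cycle of degree $1$ and a point over $L\otimes_KK_i$. This algebra is either $K_i^p$ or a
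cyclic extension of $K_i$ of degree $p$. If $G_i$ is not of type $A$, then $X_i$ is trivial by
Theorem~\ref{T:main}. If $G_i$ is of type $A$, then $X_i$ is trivial by Black's theorem that a torsor under
an adjoint classical group with a zero-cycle of degree $1$ has a rational point~\cite{Black}.

Therefore $X$ comes from a class $\zeta\in H^1(K,Z)$, where $Z$ is the center of $G$. For an extension $E/K$,
let $I(E)$ be the kernel of $H^1(E,Z)\to H^1(E,G)$. It is the image of $G^\ad(E)$, so it is a subgroup. It is
the sum of the subgroups $I_i(E)$ obtained by mapping $\delta(G_i(E\otimes_KK_i))$ to $H^1(E,Z)$. We know that
$\zeta_L\in I(L)$ and $\zeta_F\in I(F)$, and we must show that $\zeta\in I(K)$.

Lemma~\ref{L:norm} shows that corestriction takes $I_i(L)$ into $I_i(K)$ for every $i$. Hence
$p\zeta\in I(K)$. It also takes $I_i(F)$ into $I_i(K)$ when $G_i$ has type $A$. For the other factors, $c(G)^2$
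kills the center of $G_i^\scn$, and so it kills $I_i(F)$. Hence $c(G)^2m\zeta\in I(K)$. Since $p$ is prime to
$c(G)^2m$, we conclude that $\zeta\in I(K)$.
\end{proof}

\section{Positive characteristic}
\label{S:charp}
We now deduce Theorems~\ref{T:main}, \ref{T:isotropy}, and~\ref{T:reductive} for a field $K$ of positive
characteristic. Let $\Lambda$ be a Cohen ring of $K$; it is a complete discrete valuation ring with residue
field $K$ whose fraction field $K^\sharp$ has characteristic $0$.

By lifting minimal polynomials one at a time, we lift any finite extension $F/K$ to a complete discrete
valuation ring $\Lambda_F$ that has residue field $F$ and is free of rank $[F:K]$ over $\Lambda$. Let $F^\sharp$
be its fraction field. If $F/K$ is Galois, so is $F^\sharp/K^\sharp$.

The group $G$ lifts to a reductive group scheme $\mathcal G$ over $\Lambda$~\cite[XXIV.1.21]{SGA3}. Its generic
fiber has the same Dynkin diagram as $G$, with the same Galois action, and so has the same invariants $b$ and
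$c$. The scheme of parabolic subgroups of $\mathcal G$ of a given type is smooth and proper, so it has an
$F$-point if and only if it has an $F^\sharp$-point. Parabolic subgroups of $G_L$ of the same type are conjugate
under $G(L)$, so Theorem~\ref{T:isotropy} over $K^\sharp$ implies it over $K$. We also see that isotropic factors
lift to isotropic factors.

By (T1), the maps
\[
H^1(F,G)\cong H^1(\Lambda_F,\mathcal G)\longrightarrow H^1(F^\sharp,\mathcal G)
\]
are injective, and they are compatible with restriction from $K$ to $F$. So the hypotheses of
Theorems~\ref{T:main} and~\ref{T:reductive} pass from $K$ to $K^\sharp$, and their conclusions pass back. This
completes the proofs.

\section{Earlier work on Serre's question}
\label{S:related}
Question~\ref{Q:Serre} is modeled on Springer's theorem for quadratic forms, and on the theorem of
Bayer-Fluckiger and Lenstra~\cite{BL} that hermitian forms which become isomorphic over an extension of odd
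degree are isomorphic. Totaro~\cite{Totaro} placed it within a more general question about zero-cycles, which is
the form discussed in~\cite{GGHZ}.

In characteristic not $2$, Black~\cite{Black} showed that the restriction map has trivial kernel for simply
connected and adjoint classical groups, for type $G_2$, and for the quasi-split exceptional groups other than
$E_8$. Bhaskhar~\cite{Bhaskhar} proved that a zero-cycle of degree $1$ gives a rational point for all reductive
groups with factors of types $A$, $B$, and $C$. Scavia~\cite{Scavia} recently added the factors of type $D$ that
come from quadratic forms. Ofek, Reichstein, and Scavia~\cite{ORS} treat constant groups over iterated Laurent
series fields with algebraically closed residue field.

These results allow non-Galois extensions, so they are stronger than ours where they apply. What
Theorems~\ref{T:main} and~\ref{T:reductive} add is the Galois case for arbitrary groups of types $F_4$, $E_6$,
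$E_7$, and trialitarian $D_4$, for isotropic groups of type $E_8$, and for arbitrary reductive groups with factors
of type $D$. In the same way, Lemma~\ref{L:norm}(a) is a norm principle for the types $D_n$, $E_6$, and $E_7$ that
are excluded in~\cite{BM}.

As for isotropy, Parimala, Sridharan, and Suresh~\cite{PSS} extended Springer's theorem to hermitian forms over
quaternion algebras with involution of the first kind. They also showed that odd degree is not a sufficient
hypothesis for unitary groups. The work closest to Theorem~\ref{T:isotropy} is that of
Nokhodkar~\cite{Nokhodkar}, who proves a Springer theorem for hermitian and generalized quadratic forms under
Galois extensions of odd degree, likewise by reducing to cyclic extensions of prime degree. For classical groups
Theorem~\ref{T:isotropy} overlaps with his result. Its new content is the case of the exceptional groups, together
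with a proof that is the same for all types.

Several of our tools come from elsewhere. The map $N$ and the $K$-structure on the centralizer of $N(u)$ belong
to the theory of cyclic base change; see Kottwitz~\cite{Kottwitz}. Scavia~\cite{Scavia} uses a regular element of
the form $A\sigma(A)$ to construct a rational torus in a group of similitudes, for a quadratic extension. The idea
of proving that a family of torsors over $K(t)$ is unramified, and then applying~\cite{RR}, is taken from the norm
principles of Gille~\cite{Gille} and Merkurjev~\cite{Merkurjev}. The passage from a norm principle to a statement
about zero-cycles in Section~\ref{S:reductive} follows the pattern of~\cite{Black} and~\cite{Bhaskhar}.

\end{document}
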